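\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{parskip}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Walk}{Random Walk}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\tp}[2]{(#1 \; #2)}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Two long cycles and separation cutoff\\ for random transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof that random transpositions have separation cutoff at $\frac12 n\log n$, with a window of $O(n)$. The main step is to multiply two long random cycles, which shuffles a positive fraction of the deck in linear time.
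\end{abstract}

\section{Introduction}
\label{sec:intro}

Separation cutoff for the random transposition walk on $S_n$ is a theorem of White \cite{White}. His proof tracks many shuffled blocks of cards at once, and rests on a delicate identity for merging random partitions. Here we give a proof which tracks a single block and needs neither partitions nor characters. It applies directly to both the usual walk and its lazy version.

Let $\pi_t$ be the permutation after $t$ steps of the walk which holds with probability $h$, and otherwise applies a uniformly random transposition. Its separation distance is
$$s(t)=1-n!\min_{\sigma\in S_n}\Pr(\pi_t=\sigma).$$

\begin{Theorem}\label{thm:main}
For every $\eps>0$ there is a constant $c$ such that, for all large $n$ and all $h\in[\frac1n,\frac12]$,
\begin{align*}
s(t)&\ge 1-\eps &&\text{if } (1-h)t\le \tfrac12 n\log n-cn,\\
s(t)&\le \eps &&\text{if } (1-h)t\ge \tfrac12 n\log n+cn.
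\end{align*}
In particular, the usual walk ($h=\frac1n$) has separation cutoff at $\frac12 n\log n$, and the lazy walk ($h=\frac12$) at $n\log n$, each with a window of $O(n)$.
\end{Theorem}

Section \ref{sec:block} deduces the theorem from an inequality about products of two random cycles. That inequality is proved by a short induction in Section \ref{sec:key}.

\subsection{History of the problem}

The walks in question are the following.

\begin{Walk}\label{wal:rt}
Let $\pi_0$ be the identity. Independently at each step, do nothing with probability $h$, and otherwise multiply by one of the $\binom n2$ transpositions, chosen uniformly. Swapping two independently chosen cards gives $h=\frac1n$.
\end{Walk}

Total variation cutoff is due to Diaconis and Shahshahani \cite{DS}. Broder \cite{Broder} bounded the separation distance by growing a block of uniformly shuffled cards, one card at a time. Such a block grows slowly while it is small, so this method alone misses the correct constant. Matthews \cite{Matthews} proposed a faster first stage, but White found an error in it \cite{Thesis}, and later gave a different construction which produces a block of linear size in $O(n)$ steps \cite{White}. Francis and Nestoridi \cite{FN} build on that construction in their study of the limit profile.

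We keep this two-stage plan. Our second stage is that of Broder and Matthews (see also \cite{BBP}), with alternating groups in place of symmetric groups. The new part is the first stage, which goes as follows. After $O(n)$ steps, the permutation has a good chance of containing a long cycle, and by symmetry the order of the cards around this cycle is uniform. The next $O(n)$ steps supply a second such cycle. With probability bounded away from zero the two cycles share a positive fraction of the cards, and multiplying them shuffles these common cards.

The ingredients have their own history. Giant cycles were found by Schramm \cite{Schramm}, and detecting them by counting splits and merges is an idea used in \cite{Berestycki} and \cite{White}. Products of two long cycles are a classical subject \cite{Boccara,CMS}. Running a walk twice to get a pointwise lower bound goes back to Aldous and Diaconis \cite{AD}; we double only the first $O(n)$ steps, which does not affect the leading constant. We prove everything that we need from these sources.

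White works with $h=\frac12$, and passes to $h=\frac1n$ by comparing the numbers of non-identity steps. Separation cutoff can be sensitive to the way in which a chain is slowed down \cite{HP}. We avoid this issue by first treating the walk which never holds.

\subsection{Notation}

Write $[n]=\{1,\dots,n\}$. Permutations are composed from right to left, and a permutation of $B\subseteq[n]$ is understood to fix all other cards.

We regard measures on $S_n$ as elements of the group algebra, and a permutation as a point mass. Thus if $\alpha$ and $\beta$ are probability measures, then $\alpha\beta$ is the law of the product of independent samples from them. Inequalities between measures are pointwise, and are preserved when both sides are multiplied by a probability measure. We use three uniform probability measures:
\begin{itemize}
\item $T$, on all transpositions;
\item $C_B$, on the permutations of $B$ consisting of a single $|B|$--cycle;
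\item $E_B$, on the even permutations of $B$.
\end{itemize}
The measure $T$ commutes with every permutation, so $T^m$ is constant on conjugacy classes.

The next definition says that some $k$ cards are shuffled, up to parity.

\begin{Definition}\label{def:mixed}
A probability measure is \emph{$k$--mixed} if it is a convex combination of measures $xE_B$ with $x\in S_n$ and $|B|=k$.
\end{Definition}

This property cannot be destroyed by further shuffling.

\begin{Lemma}\label{lem:absorb}
If $\beta$ is $k$--mixed, then so is $\alpha\beta\alpha'$ for any probability measures $\alpha$ and $\alpha'$.
\end{Lemma}
\begin{proof}
For permutations $x$ and $y$, we have $xE_By=xyE_{y^{-1}(B)}$.
\end{proof}

\subsection{Adding a card}

We need to add a card to a shuffled block, and to a random cycle. In both lemmas below, $B$ is a set of $k\ge2$ cards, $j\notin B$, and $B'=B\cup\{j\}$. The first is Broder's observation, with parity taken into account.

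\begin{Lemma}\label{lem:block}
Let $\nu$ be a probability measure on the set $K$ of permutations of $B'$ of a given sign. Suppose that, for each $i\in B'$, a sample from $\nu$ sends $j$ to $i$ with probability at least $\frac{p}{k+1}$. Then $\nu E_B\ge p\,xE_{B'}$ for any $x\in K$.
\end{Lemma}
\begin{proof}
Divide $K$ into the $k+1$ sets $K_i=\{z\in K: z(j)=i\}$, which have equal size. If $z\in K_i$, then $zE_B$ is uniform on $K_i$. So $\nu E_B$ spreads a mass of at least $\frac{p}{k+1}$ evenly over each $K_i$, while $xE_{B'}$ is uniform on $K$.
\end{proof}

\begin{Lemma}\label{lem:cycle}
Let $J=\frac1k\sum_{i\in B}\tp ij$. Then $C_{B'}=JC_B=C_BJ$. Consequently, for every $A\supseteq B$ there are probability measures $R$ and $R'$ with $C_A=RC_B=C_BR'$.
\end{Lemma}
\begin{proof}
Multiplying a cycle through $B$ by $\tp ij$ on the left inserts $j$ just before $i$, and multiplying on the right inserts it just after $i$. Either way, every cycle through $B'$ arises exactly once. For the last statement, insert the cards of $A\setminus B$ one at a time.
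\end{proof}

\section{A shuffled block}
\label{sec:block}

Put $k_0=\lceil n/32\rceil$, and assume throughout that $n$ is large enough that $\binom{k_0}{2}\ge n$. We will create a shuffled block of $k_0$ cards and then grow it. The one fact that we borrow from Section \ref{sec:key} is Proposition \ref{prop:key}, which gives
$$C_B^2\ge\tfrac12E_B\qquad\text{whenever }|B|\ge2.$$

\begin{Proposition}\label{prop:first}
For each integer $r\ge1$, there is a $k_0$--mixed measure $\beta$ with
$$T^{4rn}\ge\left(1-\left(\tfrac{63}{64}\right)^r\right)\beta.$$
\end{Proposition}
\begin{proof}
Let $q_m$ be the probability under $T^m$ that two given cards lie in the same cycle. By symmetry, it does not depend on the two cards. A transposition raises the number of cycles by one if its cards lie in the same cycle, and lowers it by one otherwise. The expected number of cycles under $T^{2n}$ is therefore
$$n+\sum_{m=0}^{2n-1}(2q_m-1).$$
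This is positive, so $q_m>\frac14$ for some $m<2n$. Fix such an $m$.

Let $X$ and $X'$ be independent samples from $T^m$, and let $A$ and $A'$ be the sets of cards in their cycles containing $1$. Then
$$\E|A\cap A'|=1+(n-1)q_m^2\ge\frac n{16}.$$
As $|A\cap A'|\le n$, it follows that $|A\cap A'|\ge k_0$ with probability at least $\frac1{32}$.

Condition on $A$ and $A'$, and on the restrictions $y$ and $y'$ of $X$ and $X'$ to the complements of these sets. Because $T^m$ is constant on conjugacy classes, $X$ and $X'$ now have laws $yC_A$ and $C_{A'}y'$, and they are still independent. If $|A\cap A'|\ge k_0$, let $B$ consist of the $k_0$ smallest cards of $A\cap A'$. By Lemma \ref{lem:cycle} and Proposition \ref{prop:key}, the conditional law of $XX'$ is
$$yC_AC_{A'}y'=yR\,C_B^2\,R'y'\ \ge\ \tfrac12\,yR\,E_B\,R'y'$$
for some probability measures $R$ and $R'$. By Lemma \ref{lem:absorb}, the right side is half of a $k_0$--mixed measure. Averaging, we see that $T^{2m}$ is at least $\frac1{64}$ times a $k_0$--mixed measure. Multiplying by $T^{4n-2m}$ then gives
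$$T^{4n}=\tfrac1{64}\gamma+\tfrac{63}{64}\rho,$$
where $\gamma$ is $k_0$--mixed and $\rho$ is a probability measure. Expand the $r$th power of this sum. Every product other than $\rho^r$ contains a factor $\gamma$, and so is $k_0$--mixed by Lemma \ref{lem:absorb}.
\end{proof}

To add a card to the block, we should either swap it with a card of the block or leave it in place. As in Matthews' scheme, a transposition inside the block serves to leave it in place.

\begin{Proposition}\label{prop:second}
Let $k_0\le k<n$ and $p_k=(k+1)(n-k)/\binom n2$. If $\beta$ is $k$--mixed, then
$$T\beta=p_k\beta'+(1-p_k)\beta'',$$
where $\beta'$ is $(k+1)$--mixed and $\beta''$ is $k$--mixed.
\end{Proposition}
\begin{proof}
By linearity, and because $T$ commutes with every permutation, we may take $\beta=E_B$ with $|B|=k$. Let $T_B$ be uniform on the transpositions of $B$, and for $j\notin B$ put
$$\nu_j=\frac1{k+1}\Bigl(T_B+\sum_{i\in B}\tp ij\Bigr).$$
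A sample from $\nu_j$ is an odd permutation of $B\cup\{j\}$ which sends $j$ to a uniform element of this set. By Lemma \ref{lem:block} with $p=1$, the measure $\nu_jE_B$ is $(k+1)$--mixed.

Let $\nu$ be the average of the $n-k$ measures $\nu_j$. Since $n-k\le\binom k2$,
$$p_k\nu=\binom n2^{-1}\Bigl((n-k)T_B+\sum_{i\in B,\ j\notin B}\tp ij\Bigr)\le T.$$
Hence $T=p_k\nu+(1-p_k)\rho$ for some probability measure $\rho$. Take $\beta'=\nu E_B$ and $\beta''=\rho E_B$.
\end{proof}

Together, the two stages give the upper bound for the walk which never holds.

\begin{Corollary}\label{cor:pure}
For every $\eps\in(0,1)$ there is a constant $c>0$ such that, for all large $n$, all $m\ge\frac12n\log n+cn$, and all $\sigma$ of sign $(-1)^m$,
$$T^m(\sigma)\ge(1-\eps)\frac2{n!}.$$
\end{Corollary}
\begin{proof}
By Proposition \ref{prop:first}, there are an $r$ depending only on $\eps$ and a $k_0$--mixed $\beta$ with $T^{4rn}\ge(1-\frac\eps2)\beta$.

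Let $Z_\ell$ be the Markov chain which starts at $k_0$, moves from $k<n$ to $k+1$ with probability $p_k$, and otherwise stays where it is. By Proposition \ref{prop:second}, Lemma \ref{lem:absorb} and induction on $\ell$,
$$T^\ell\beta=\sum_{k=k_0}^n\Pr(Z_\ell=k)\,\beta_{\ell,k}$$
for some $k$--mixed measures $\beta_{\ell,k}$. The time $W$ at which this chain reaches $n$ is a sum of independent geometric variables with means $1/p_k$. We have
$$\frac1{p_k}\le\frac n2\left(\frac1{k+1}+\frac1{n-k}\right)\qquad\text{and}\qquad\frac1{p_k}\le\frac{16n}{n-k}$$
for $k_0\le k<n$, so
$$\E W\le\frac n2(\log32+1+\log n)\le\frac12n\log n+3n,\qquad \Var W\le\sum_{k=k_0}^{n-1}\frac1{p_k^2}\le512n^2.$$
Take $\ell=m-4rn$. If $c$ is large enough in terms of $\eps$, then Chebyshev's inequality gives $\Pr(W>\ell)\le\frac\eps2$, and hence $T^m\ge(1-\eps)\beta_{\ell,n}$.

An $n$--mixed measure is a convex combination of the uniform measures on the even and on the odd permutations. As $T^m$ is supported on the permutations of sign $(-1)^m$, the measure $\beta_{\ell,n}$ must be uniform on these.
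\end{proof}

It remains to put back the holding steps, and to recall the coupon collector lower bound.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each probability at time $t+1$ is an average of probabilities at time $t$, so $s(t)$ is nonincreasing. We may therefore assume that $(1-h)t$ is within $1$ of the relevant threshold, and in particular that $t=O(n\log n)$. The number $M$ of non-identity steps is binomial with parameters $t$ and $1-h$, and given $M$, the law of $\pi_t$ is $T^M$. By Chebyshev's inequality, $|M-(1-h)t|\le n$ with probability $1-o(1)$. All error terms here are uniform in $h$.

For the upper bound, let $c$ exceed by at least $1$ the constant of Corollary \ref{cor:pure} for $\frac\eps2$. Then $M$ is large enough for that corollary with probability $1-o(1)$. Moreover,
$$|\E(-1)^M|=(1-2h)^t\le\left(1-\tfrac2n\right)^t\le\tfrac1n,$$
so $M$ has either given parity with probability $\frac12+o(1)$. Thus, uniformly in $\sigma$,
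$$\Pr(\pi_t=\sigma)\ge\left(\frac12-o(1)\right)\left(1-\frac\eps2\right)\frac2{n!},$$
and $s(t)\le\eps$ for large $n$.

For the lower bound, $M\le\frac12n\log n-(c-1)n$ with probability $1-o(1)$. Condition on such a value of $M$, and let $V$ be the number of cards touched by none of the $M$ transpositions. For large $n$,
$$\E V=n\left(1-\tfrac2n\right)^M\ge\tfrac12e^{2(c-1)}.$$
A transposition misses two given cards with probability $\frac{(n-2)(n-3)}{n(n-1)}\le(1-\frac2n)^2$. So $\Var V\le\E V$, and $\Pr(V=0)\le2e^{-2(c-1)}$. Now $\pi_t$ can be a derangement only if $V=0$, and at least a third of all permutations are derangements. Removing the conditioning,
$$\tfrac13(1-s(t))\le\Pr(\pi_t\text{ is a derangement})\le2e^{-2(c-1)}+o(1).$$
For $c$ large enough, this gives $s(t)\ge1-\eps$.
\end{proof}

\section{The key result}
\label{sec:key}

We still have to show that a product of two random cycles dominates a fixed multiple of the uniform measure on even permutations. Boccara \cite{Boccara} found an exact formula for the law of this product, but the bound that we need follows directly from the two ways of adding a card.

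\begin{Example}
Let $|B|=3$. There are two $3$--cycles, and they are inverse to one another. So $C_B^2$ gives mass $\frac12$ to the identity and $\frac14$ to each $3$--cycle, and $C_B^2\ge\frac34E_B$.
\end{Example}

In general, each new card costs a factor of only $1-\frac1{k^2}$, and the product of these factors stays above $\frac12$.

\begin{Proposition}\label{prop:key}
If $|B|=k\ge2$, then $C_B^2\ge\frac{k}{2(k-1)}E_B$. In particular, $C_B^2\ge\frac12E_B$.
\end{Proposition}
\begin{proof}
When $k=2$, both sides are the point mass at the identity. Suppose that the result holds for $B$, and let $B'=B\cup\{j\}$ and $J$ be as in Lemma \ref{lem:cycle}. (Up to scaling, $J$ is a Jucys--Murphy element \cite{Jucys}.) Since $J$ commutes with $C_B$,
$$C_{B'}^2=J^2C_B^2\ge\frac k{2(k-1)}J^2E_B.$$
A sample from $J^2$ is the even permutation $\tp aj\tp bj$, where $a$ and $b$ are independent and uniform in $B$. It sends $j$ to itself if $a=b$, and to $b$ otherwise. So it fixes $j$ with probability $\frac1k$, and sends $j$ to each card of $B$ with probability $\frac{k-1}{k^2}$. Lemma \ref{lem:block} therefore applies with $p=\frac{(k+1)(k-1)}{k^2}$, and
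$$C_{B'}^2\ge\frac k{2(k-1)}\cdot\frac{(k+1)(k-1)}{k^2}E_{B'}=\frac{k+1}{2k}E_{B'}.$$
This completes the induction, and with it the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Further work}

Our argument spends $O(n)$ steps on the first stage, so it does not identify the limit profile studied in \cite{FN}. It would be interesting to know whether the two stages can be overlapped so as to do this.

One could also try the method on other walks generated by conjugacy classes, such as random $k$--cycles. The first stage uses only conjugation invariance and the presence of long cycles. The second would need a version of Proposition \ref{prop:second} in which one step can add several cards.

\end{document}
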